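\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\L}{{\mathbb L}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}

\title{Sums of Graph Hypersurfaces and a Product of Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

The Feynman amplitude of a graph $\Gamma$ is an integral whose denominator defines a projective hypersurface $X_\Gamma$. The multiple zeta values found in such integrals by Broadhurst and Kreimer \cite{BK} raised the hope that the class $[X_\Gamma]$ in the Grothendieck ring $K_0(Var_k)$ would always be a polynomial in $\L=[\A^1_k]$. Belkale and Brosnan \cite{BB} showed that this is false. Bloch \cite{B} then found that it becomes true after summing over graphs.

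Fix a field $k$ and an integer $n\ge 3$. Let $S_n$ be the sum of the classes $[X_\Gamma]$ over the connected simple graphs on the vertex set $\{1,\dotsc,n\}$, so that each isomorphism class is counted $n!/|Aut(\Gamma)|$ times. This note gives a short proof of Bloch's result.

\begin{thm}[Bloch]\label{main} $S_n\in\Z[\L]\subset K_0(Var_k)$.
\end{thm}

The idea is to give each edge of the complete graph a resistance in $\P^1$, with $\infty$ meaning that the edge is absent. All the graphs then live in a single variety, which we cut up in two ways. Sorting its points by the edges of infinite resistance gives the complements of the $X_\Gamma$. Sorting them by the edges of zero resistance gives complements of generic symmetric determinants, and these yield to Gaussian elimination. The only result we quote is the matrix-tree theorem.

The argument in \cite{B}, which is the only earlier proof I know, stratifies both graph hypersurfaces and their duals by torus orbits, matches the strata by Cremona transformations, and keeps track of degenerate deletions and contractions. It then treats multiple edges and tadpoles by iterated cones, and the complete graph by a rank stratification and fibre bundles over Grassmannians. Here the matching of strata is replaced by the two affine charts of $\P^1$, and no cones over graph hypersurfaces, rank strata, bundles or Grassmannians are needed. We also obtain a closed formula \eqref{closed} for $S_n$. Bloch's question about sums with fixed loop order is not addressed.

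Several ingredients have earlier sources. The reduction to contractions of the complete graph is Bloch's. Proposition \ref{two} repackages the corresponding step in \cite[\S5]{B}, which has antecedents in \cite[\S2]{S} and \cite{BB}. The link between complete graphs and symmetric matrices is in Stanley \cite[\S3]{S} and in \cite[\S4]{B}, and MacWilliams \cite{M} counted invertible symmetric matrices over finite fields. The polynomial \eqref{phi} is known in circuit theory as the multihomogeneous Kirchhoff polynomial; see \cite[\S4.1]{R}. Elimination with pivots of size one and two is classical; see \cite{BP}.

\section{Basic Definitions}

Let $E$ be the set of edges of the complete graph on $\{1,\dotsc,n\}$. We regard every subset of $E$ as a graph on all $n$ vertices. The letter $T$ always runs over spanning trees of the complete graph. For $\Gamma\subset E$ and $F\subset E$ put
\begin{equation}
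\Psi_\Gamma=\sum_{T\subset\Gamma}\ \prod_{e\in\Gamma-T}A_e;\qquad
Q_F=\sum_{T\supset F}\ \prod_{e\in T-F}B_e .
\end{equation}
These are homogeneous polynomials in the variables $(A_e)_{e\in\Gamma}$ and $(B_e)_{e\in E-F}$ respectively. Note that $\Psi_\Gamma=0$ unless $\Gamma$ is connected, and $Q_F=0$ unless $F$ is a forest. For connected $\Gamma$, the graph hypersurface $X_\Gamma\subset\P^{|\Gamma|-1}$ is the zero locus of $\Psi_\Gamma$, and
\begin{equation}
S_n=\sum_{\Gamma\subset E\ \mathrm{connected}}[X_\Gamma].
\end{equation}
This is the sum (5.1) of \cite{B}, indexed by the edges kept instead of the edges removed.

We use the matrix-tree theorem \cite[Theorem 3.1]{S} in the following form. Given elements $b_{ij}=b_{ji}$ of a commutative ring, for $0\le i<j\le r$, define a symmetric matrix $M=(m_{ij})_{1\le i,j\le r}$ by
\begin{equation}\label{lap}
m_{ij}=-b_{ij}\quad(i\ne j);\qquad m_{ii}=\sum_{0\le j\le r,\ j\ne i}b_{ij}.
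\end{equation}
Then $\det M=\sum_\tau\prod_{ij\in\tau}b_{ij}$, where $\tau$ runs over the trees with vertex set $\{0,\dotsc,r\}$. The empty matrix has determinant $1$.

\section{The Grothendieck Group and a Product of Lines}

In $K_0(Var_k)$, the class of a variety is the sum of the classes of the pieces in any finite partition into locally closed subvarieties. For a homogeneous polynomial $f$ in $d$ specified variables, possibly constant or zero, write
\[
u(f)=[\{x\in\P^{d-1}\ |\ f(x)\ne0\}].
\]
Thus $u(0)=0$ and $u(1)=[\P^{d-1}]=1+\L+\dots+\L^{d-1}$. Call a vector \emph{normalized} if it is nonzero and its first nonzero coordinate is $1$. The normalized vectors form $d$ disjoint affine subspaces of $\A^d$, which map isomorphically onto the standard cells of $\P^{d-1}$. Hence
\begin{equation}\label{norm}
u(f)=[\{x\in\A^d\ |\ x\text{ normalized},\ f(x)\ne0\}].
\end{equation}

\begin{prop}\label{two} $\displaystyle\sum_{\Gamma\subset E}u(\Psi_\Gamma)=\sum_{F\subset E}u(Q_F)$.
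\end{prop}
\begin{proof}
Order $E$, and give $(\P^1)^E$ the coordinates $z_e=A_e/B_e$. The polynomial
\begin{equation}\label{phi}
\Phi=\sum_T\ \prod_{e\in T}B_e\prod_{e\notin T}A_e
\end{equation}
is homogeneous of degree one in each pair $(A_e,B_e)$. Let $U$ be the locus $\Phi\ne0$ in the closed subvariety
\[
\Sigma=\coprod_{j=1}^{|E|}\ \{0,\infty\}^{j-1}\times\{1\}\times(\P^1)^{|E|-j}
\]
of points whose first coordinate other than $0,\infty$ exists and equals $1$. We show that both sums equal $[U]$.

Partition $(\P^1)^E$ according to the set $\Gamma=\{e\ |\ z_e\ne\infty\}$. The cell indexed by $\Gamma$ is an affine space with coordinates $(A_e)_{e\in\Gamma}$, obtained by setting $B_e=1$ for $e\in\Gamma$ and $(A_e,B_e)=(1,0)$ otherwise. On this cell $\Phi$ becomes $\Psi_\Gamma$, and $\Sigma$ becomes the set of normalized vectors. By \eqref{norm}, $[U]=\sum_\Gamma u(\Psi_\Gamma)$.

Now partition according to $F=\{e\ |\ z_e=0\}$. The cell indexed by $F$ is an affine space with coordinates $(B_e)_{e\notin F}$, obtained by setting $A_e=1$ for $e\notin F$ and $(A_e,B_e)=(0,1)$ otherwise. On this cell $\Phi$ becomes $Q_F$. Since $B_e=1/z_e$, again $\Sigma$ becomes the set of normalized vectors. So $[U]=\sum_Fu(Q_F)$.
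\end{proof}

\section{Symmetric Matrices}

\begin{lem}\label{sym} Let $M$ be a symmetric $r\times r$ matrix whose entries $m_{ij}$, $i\le j$, are linearly independent linear forms in $d$ variables. Then $u(\det M)\in\Z[\L]$.
\end{lem}
\begin{proof}
We use induction on $r$, the case $r=0$ being clear. Let $r\ge1$, and choose linear coordinates which include the $m_{ij}$, $i\le j$, and begin with $m_{11},\dotsc,m_{1r}$. An invertible matrix has a nonzero first row. So by \eqref{norm} it suffices to treat, for each $j\le r$, the locus $\det M\ne0$ in the affine space $\A^{d-j}$ given by
\[
m_{11}=\dots=m_{1,j-1}=0,\qquad m_{1j}=1.
\]
There the principal submatrix $P$ with index set $\{1,j\}$ is $(1)$ if $j=1$, and $\left(\begin{smallmatrix}0&1\\1&m_{jj}\end{smallmatrix}\right)$ if $j>1$. In both cases $\det P=\pm1$, so $P^{-1}$ has polynomial entries. Listing these indices first, we have
\[
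M=\begin{pmatrix}P&R\\R^t&D\end{pmatrix};\qquad \det M=\pm\det(D-R^tP^{-1}R).
\]
The entries of $D$ on and above the diagonal are coordinates which do not occur in $P$ or $R$. Hence $D\mapsto D-R^tP^{-1}R$, with the other coordinates fixed, is an automorphism of $\A^{d-j}$. It identifies our locus with
\begin{equation}\label{piece}
\A^{d-j-\binom{s+1}{2}}\times V_s,\qquad s=\begin{cases}r-1& j=1\\ r-2& j>1,\end{cases}
\end{equation}
where $V_s$ is the variety of invertible symmetric $s\times s$ matrices. Now $V_0$ is a point. For $s\ge1$, factoring out the first nonzero entry of a matrix gives $[V_s]=(\L-1)p_s$, where $p_s$ is $u$ of the generic symmetric $s\times s$ determinant. By induction $p_s\in\Z[\L]$.
\end{proof}

\section{The Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\Psi_\Gamma$ vanishes for disconnected $\Gamma$ and $Q_F$ vanishes when $F$ contains a cycle, Proposition \ref{two} says that
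\begin{equation}\label{sum}
S_n=\sum_{\Gamma\ \mathrm{connected}}[\P^{|\Gamma|-1}]-\sum_{F\ \mathrm{forest}}u(Q_F).
\end{equation}
Fix a forest $F$ with components $F_0,\dotsc,F_r$, isolated vertices included. For $i\ne j$ let $b_{ij}$ be the sum of the $B_e$ over all edges $e$ joining $F_i$ to $F_j$. To extend $F$ to a spanning tree is to choose a tree $\tau$ on $\{0,\dotsc,r\}$ and, for each $ij\in\tau$, one edge joining $F_i$ to $F_j$. Therefore
\[
Q_F=\sum_\tau\prod_{ij\in\tau}b_{ij}=\det M,
\]
with $M$ as in \eqref{lap}. The $\binom{r+1}{2}$ forms $b_{ij}$, $i<j$, involve disjoint sets of variables, and they are nonzero because $E$ is the complete graph. So they are linearly independent. The $\binom{r+1}{2}$ forms $m_{ij}$, $i\le j$, have the same span, since $b_{0i}=\sum_j m_{ij}$, so they are independent too. Lemma \ref{sym} gives $u(Q_F)\in\Z[\L]$, and the theorem follows from \eqref{sum}.
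\end{proof}

The proof also computes $S_n$. Summing \eqref{piece} over $j$ shows that $u(\det M)=\L^{d-\binom{r+1}{2}}p_r$ for $r\ge1$, that $p_1=1$ and $p_2=\L^2$, and that
\[
p_r=\L^{r-1}\big((\L-1)p_{r-1}+(\L^{r-1}-1)p_{r-2}\big)\qquad(r\ge3).
\]
By induction, $p_r=\L^rp_{r-1}$ for even $r$, and $p_r=(\L^r-1)p_{r-1}$ for odd $r\ge3$, in agreement with \cite[Theorem 2]{M}. Put $c=\binom{n-1}{2}$, and let $f_r$ be the number of forests on $\{1,\dotsc,n\}$ with $r+1$ components. For such a forest $Q_F$ has $d=c+r$ variables, so \eqref{sum} becomes
\begin{multline}\label{closed}
S_n=\sum_{\Gamma\ \mathrm{connected}}[\P^{|\Gamma|-1}]-f_0[\P^{c-1}]\\
-\sum_{r=1}^{n-1}f_r\,\L^{c-\binom r2}\prod_{\substack{2\le i\le r\\ i\ \mathrm{even}}}\L^i\prod_{\substack{3\le i\le r\\ i\ \mathrm{odd}}}(\L^i-1).
\end{multline}
For $n=3$ this gives $S_3=\L+1$, the class of the line defined by the triangle. For $n=4$ there are $16,15,6,1$ connected graphs with $3,4,5,6$ edges, and $(f_0,f_1,f_2,f_3)=(16,15,6,1)$, so
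\[
S_4=\L^4+7\L^3+23\L^2+22\L+22.
\]

\end{document}
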